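\documentclass[onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\au}{\alpha_{\upsilon}}

\begin{document}

\title{Steady and time-dependent accretion onto a Levi-Civita string}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Accretion of a perfect test fluid in the Levi-Civita metric is studied without assuming that the flow is steady and radial. For steady flows with arbitrary angular and axial momentum, and any equation of state with increasing sound speed, the accretion rate surface is shown to be log-concave, which excludes continuous transonic flow. Solutions extending from the axis to infinity are obtained by releasing uniform gas from rest. They are self-similar and exist for every adiabatic index $1<\alpha<2$. Up to a critical index $\au$ the flow is smooth and transonic, and the accretion rate obeys an exact power law in time with an explicitly bounded coefficient. Above $\au$ a hydrostatic core grows behind an expanding front and nothing is accreted. The same threshold is proved for finite-energy flows with shocks and without symmetry, provided their specific axial momentum is bounded.
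\end{abstract}

\maketitle

\section{Introduction}

A compact body placed in a uniform gas accretes at a rate determined by the state of the distant gas. In the spherical models of Bondi \cite{Bondi} and Michel \cite{Michel} this rate is carried by a steady transonic flow. For elongated bodies, Bratek, Ja{\l}ocha and Kutschera considered the cylindrical version of the problem, first for Newtonian spiraling flows \cite{BJK19} and then for radial polytropic flows in the Levi-Civita metric with line mass parameter $\upsilon$ \cite{BJK22}. In the latter work they found three regimes, according as the adiabatic index $\alpha$ is below, at or above
\[
\au=1+\frac{\upsilon(1+\upsilon)}{1+\upsilon+\upsilon^2}.
\]
Every one of their solutions breaks off at an outer sonic turning point, and for $\alpha>\au$ also at an inner one. Their model therefore has no flow connecting the string with a distant medium and selects no accretion rate. It also leaves open whether the turning points are an artifact of the assumed symmetries or of the equation of state.

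Three results are proved here. First, the classification of \cite{BJK22} is extended to flows with all three velocity components and to a general equation of state. Second, and mainly, the Bondi problem for the string is solved as an initial value problem: a global solution with uniform gas at rest at infinity is constructed for all $0<\upsilon<1$, $1<\alpha<2$ and all temperatures. Third, $\au$ is shown to be the exact threshold for accretion in a large class of time-dependent weak solutions.

The level line method for a general equation of state follows Chaverra and Sarbach \cite{CS}, and Koga and Harada \cite{KH}, who worked in spherical spacetimes. Similarity solutions are a classical tool in Newtonian accretion and collapse \cite{Sakashita,Shu}, including the collapse of cylinders \cite{Holden}. The closest relativistic constructions are those of Lai \cite{Lai} and of Ruggeri, Thein and Xiao \cite{RTX}. They concern uniform radial data in flat spacetime, where gas at rest stays at rest and the state behind the shock is constant. The shooting argument below is an instance of the Wa\.zewski principle \cite{Wazewski}, and the estimate for general flows uses a radial multiplier in the manner of Morawetz \cite{Morawetz}.

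The next two sections describe the metric and the matter. Steady flows are treated in Sec.~\ref{sec:steady}, the global solutions in Sec.~\ref{sec:global}, and general flows in Sec.~\ref{sec:general}. A physical discussion follows.

\section{Remarks on the background metric}

The speed of light, the particle mass and the Boltzmann constant are set to $1$. Let the circumferential radius of \cite{BJK22} be proportional to $\rho^{1+\upsilon}$. After constant rescalings of the coordinates the Levi-Civita metric reads
\begin{equation}\label{metric}
\ud s^2=\rho^{2a}(-\ud t^2+\ud\rho^2)+\rho^{2+2\upsilon}\ud\phi^2+\rho^{-2\upsilon}\ud z^2,
\qquad \sqrt{-g}=\rho^{1+2a},
\end{equation}
where $a=\upsilon(1+\upsilon)$. The second metric parameter is now the period of $\phi$. It plays no role, because all rates are given per unit $\phi$ and $z$. (For the general metric of \cite{BJK22}, $\upsilon$ stands for the exponent called $Q$ there.) As in \cite{BJK22}, $0<\upsilon<1$ is assumed. Two constants will recur:
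\begin{equation}\label{qV}
q=\frac{a}{1+a}=\au-1<\frac23,\qquad V_-=\sqrt q\,(1-q)^{1/(2a)}.
\end{equation}

\section{The model of accreting matter}

\subsection{The equation of state}

The fluid has particle density $n$, pressure $p$ and specific enthalpy $h$. It obeys $\nabla_\mu(nu^\mu)=0$ and $\nabla_\mu T^{\mu\nu}=0$ with $T^{\mu\nu}=nh\,u^\mu u^\nu+p\,g^{\mu\nu}$. On an isentrope the sound speed is given by $c_s^2=\ud\ln h/\ud y$, where $y=\ln n$.

By a {\it general gas} is meant one with smooth $h(n)$, $h\to1$ as $n\to0$, $0<c_s<1$ and $\ud c_s/\ud n>0$. The limit of $c_s$ at high density is denoted by $c_\infty$. The {\it ideal gas} of \cite{BJK22} is the special case
\begin{equation}\label{eos}
p=Sn^\alpha,\qquad h=1+\frac{\alpha}{\alpha-1}\frac pn,\qquad c_s^2=(\alpha-1)\Big(1-\frac1h\Big),\qquad 1<\alpha<2,
\end{equation}
where $S$ is an increasing function of the specific entropy $\sigma$. Here $c_\infty^2=\alpha-1$, so $c_\infty^2\leqslant q$ means $\alpha\leqslant\au$. It is convenient to put
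\begin{equation}\label{nu}
\nu=1+a-\frac{a}{\alpha-1}=(1+a)\frac{\alpha-\au}{\alpha-1}.
\end{equation}

\subsection{\label{sec:jump}The jump conditions}

In this paper a shock is a true discontinuity, not a turning point. Let ideal gas cross a front normally, with speed $w>0$ in the rest frame of the front, and let $\gamma_w=(1-w^2)^{-1/2}$. The jump conditions \cite{Taub} require continuity of
\[
j=n\gamma_ww,\qquad H=h\gamma_w,\qquad \Pi=jHw+p .
\]
At fixed $j$ and $H$ the state is a function of $w$. Both $n$ and $h$ decrease with $w$, hence so do $p$ and $c_s$, and $p\to\infty$ as $w\to0$. From \eqref{eos} and the first law $p\,\ud\sigma=n\,\ud h-\ud p$ one finds
\[
\frac{\ud\Pi}{\ud w}=\frac{nh\gamma_w^2}{\alpha w}(w^2-c_s^2),\qquad \ud\sigma=-\frac{\ud\Pi}{p}.
\]
Thus $\Pi$ falls from infinity to a minimum at the sonic state and then rises. Every supersonic state therefore has exactly one subsonic partner. The partner depends continuously on it and merges with it in the sonic limit. The entropy of the partner is higher, because at equal $\Pi$ the pressure is higher on the subsonic side.

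If $H$ and $S$ are fixed instead, then $\ud\ln j/\ud w=\gamma_w^2(c_s^2-w^2)/(wc_s^2)$. Hence a state with $w\leqslant c_s$ is uniquely determined by $j$, $H$ and $S$.

\section{\label{sec:steady}Qualitative results for steady accretion}

A steady cylindrically symmetric flow conserves $\epsilon=-hu_t$, $\lambda=hu_\phi$, $\zeta=hu_z$ and the accretion rate $\kappa=-\sqrt{-g}\,nu^\rho>0$. By the normalization of $u^\mu$, solutions are level lines $A=\kappa$ of the accretion rate surface
\begin{equation}\label{surface}
A(\rho,n)=\rho^{1+a}n\sqrt{W/h^2-1},\qquad
W=\epsilon^2\rho^{-2a}-\lambda^2\rho^{-2-2\upsilon}-\zeta^2\rho^{2\upsilon}.
\end{equation}
Its domain $W>h^2$ is assumed to be nonempty. The radial speed measured in the frame that shares the azimuthal and axial motion is $\beta=(1-h^2/W)^{1/2}$, and $\gamma=(1-\beta^2)^{-1/2}$. Since $1<h<\epsilon\rho^{-a}$, no steady flow reaches infinity.

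\subsection{Concavity of the accretion rate surface}

{\it For a general gas and any $\epsilon,\lambda,\zeta$, the function $\ln A$ has negative definite Hessian on a convex domain of the variables $x=\ln\rho$, $y=\ln n$. It has at most one stationary point, which is an elliptic maximum. No continuous steady flow has a sonic point in the interior of its range of radii.}

To see this, write
\[
\ln W=2\ln\epsilon-2ax+\ln(1-F),\qquad
F=(\lambda/\epsilon)^2e^{-2(1-\upsilon^2)x}+(\zeta/\epsilon)^2e^{2(a+\upsilon)x}.
\]
Either $F''>0$ and so $(\ln W)''<0$, or $F\equiv0$ and $(\ln W)'=-2a\neq0$. Since $\ln h$ is convex in $y$, the function $Z=\ln W-2\ln h$ is concave, and the domain $Z>0$ is convex. Next, $\ln A=(1+a)x+y+f(Z)$, where $f(Z)=\frac12\ln(e^Z-1)$ has $f'=1/(2\beta^2)>0$ and $f''<0$. The Hessian form is
\[
f''\,\ud Z^2+f'\Big[(\ln W)''\,\ud x^2-2\frac{\ud c_s^2}{\ud y}\,\ud y^2\Big].
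\]
All three terms are nonpositive, and they vanish together only if $\ud x=\ud y=0$. This proves the first two statements.

The first derivatives are
\begin{equation}\label{gradA}
\partial_y\ln A=1-\frac{c_s^2}{\beta^2},\qquad \partial_x\ln A=1+a+\frac{(\ln W)'}{2\beta^2}.
\end{equation}
At fixed $x$, $A$ vanishes at both ends of the range of $y$. Hence $\mu(x)=\max_y\ln A$ is attained at a unique sonic state, and $\mu$ is strictly concave. A flow which is sonic at $x_0$ and exists on both sides of $x_0$ would require $\mu(x)\geqslant\ln\kappa=\mu(x_0)$ near $x_0$, which is impossible.

\subsection{The accretion regimes}

\noindent$\bullet$ {\it If $\lambda\neq0$ or $c_\infty^2>q$, the maximum exists and all lower level lines are closed loops, convex in the $x$-$y$ plane.} It suffices to show that the sets $A\geqslant\kappa$ are compact. One has $A\leqslant\epsilon\rho n/h$. For $\lambda\neq0$, $W$ is negative near the axis. For $c_\infty^2>q$ there is $k\in(q,1)$ with $n\leqslant\mathrm{const}\cdot h^{1/k}$, so that $A\leqslant\mathrm{const}\cdot\rho^{1+a-a/k}\to0$ at the axis. In both cases $\rho$ is bounded away from $0$ on the set. The inequalities $1<h<\epsilon\rho^{-a}$ and $\kappa\leqslant\epsilon\rho n$ supply the remaining bounds, and $A$ vanishes at $Z=0$.

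\medskip
\noindent$\bullet$ {\it If $\lambda=0$ and $c_\infty^2\leqslant q$, every level line consists of a subsonic and a supersonic branch joining one outer turning point to the axis.} Indeed, now $(\ln W)'\leqslant-2a$, and \eqref{gradA} gives $\mu'\leqslant(1+a)(1-q/c_s^2)<0$. The function $\mu$ is defined down to the axis and tends to $-\infty$ where $W=1$.

\medskip
For radial flow $\rho^a=\epsilon/(h\gamma)$, and the surface factorizes as $A=\epsilon^{1/q}\,\beta\gamma^{-1/a}\,nh^{-1/q}$. The velocity factor is largest at $\beta^2=q$. The supremum of the steady radial rates for a general gas is therefore $V_-\,\epsilon^{1/q}\sup_n(nh^{-1/q})$. For the ideal gas it is attained if $\alpha>\au$, finite but not attained if $\alpha=\au$, and infinite if $\alpha<\au$. These are the three regimes of \cite{BJK22}.

\section{\label{sec:global}Accretion of initially uniform gas}

Let the gas be at rest at $t=0$, with constant density $n_0>0$ and constant positive pressure. A flow is called self-similar if it is radial and its state depends only on $\xi=\rho/t$. The inward velocity measured by static observers is $\beta$. The following will be proved.

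\medskip
\noindent$\bullet$ {\it For a general gas with $c_\infty^2\leqslant q$, in particular for the ideal gas with $\alpha\leqslant\au$, there is exactly one smooth self-similar solution on $t\geqslant0$, $\rho>0$. Its density and velocity increase toward the axis. It is subsonic for large $\xi$ and supersonic for small $\xi$. The accretion rate at the axis is}
\begin{equation}\label{rate}
\kappa(t)=n_0V^{2+a}\,t^{1+a},\qquad
V_-<V<V_+\equiv\frac{\Gamma(\frac12+\frac1{2a})}{\sqrt\pi\,\Gamma(1+\frac1{2a})},
\end{equation}
{\it where $V$ is a constant and $V_-$ is given by \eqref{qV}.}

\medskip
\noindent$\bullet$ {\it For the ideal gas with $\au<\alpha<2$ there is a self-similar weak solution on $t\geqslant0$, $\rho>0$ which is smooth off a single front $\rho=\xi_st$, with $0<\xi_s<\sqrt{\alpha-1}$. If $\alpha\leqslant47/25$ or $a\leqslant1/2$, the front is an entropy-increasing shock. Otherwise it is such a shock or the solution is continuous across it. The accretion rate is zero, and for some $E_0>0$}
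\begin{equation}\label{core}
h\sim E_0\,\xi^{-a},\qquad \beta\sim\frac{a\,\xi}{(\alpha-1)(1+\nu)}\qquad(\xi\to0).
\end{equation}

\subsection{The similarity equations}

For smooth isentropic radial flow in the metric \eqref{metric}, the continuity and Euler equations are
\begin{equation}\label{pde}
\partial_t(\rho^{1+a}n\gamma)=\partial_\rho(\rho^{1+a}n\gamma\beta),\qquad
\partial_t(\rho^ah\gamma\beta)=\partial_\rho(\rho^ah\gamma).
\end{equation}
For self-similar flow the steady integrals $\kappa$ and $\epsilon$ are replaced by
\[
K=\xi^{1+a}n\gamma(\xi+\beta),\qquad E=\xi^ah\gamma(1+\xi\beta),
\]
and \eqref{pde} becomes
\begin{equation}\label{KE}
\frac{\ud\ln K}{\ud\xi}=\frac{2+a}{\xi+\beta},\qquad
\frac{\ud\ln E}{\ud\xi}=\frac{(1+a)\beta}{1+\xi\beta}.
\end{equation}
Where $\beta\geqslant0$, it follows that $K$ and $E$ have finite positive limits at any finite $\xi>0$. The same is true of $E$ at $\xi=0$.

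A second form of the equations is needed. With $\tau=1/\xi$ and $\beta=\tanh\eta$, \eqref{pde} reads
\begin{equation}\label{tau}
(1+\beta\tau)y_\tau+(\beta+\tau)\eta_\tau=(1+a)\beta,\qquad
c_s^2(\beta+\tau)y_\tau+(1+\beta\tau)\eta_\tau=a.
\end{equation}
Define
\[
w=\frac{\xi+\beta}{1+\xi\beta},\qquad G=\beta w-q,\qquad \Delta=w^2-c_s^2.
\]
In all regions considered $1+\xi\beta>0$, and so $w>\beta$. For $\xi<1$, $w$ is the inward speed of the gas relative to the cylinder $\rho=\xi t$. The quantities of Sec.~\ref{sec:jump} on this cylinder are
\begin{equation}\label{jH}
j=\frac{K\xi^{-1-a}}{\sqrt{1-\xi^2}},\qquad H=\frac{E\xi^{-a}}{\sqrt{1-\xi^2}}.
\end{equation}

Let a dot denote the derivative with respect to $\ell$, where $\ud\ell=(1+a)\ud\tau/(\beta+\tau)$. The parameter $\ell$ increases toward the axis. Equations \eqref{tau} become $w\dot y+\dot\eta=\beta$ and $c_s^2\dot y+w\dot\eta=q$, whence
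\begin{equation}\label{ode}
\Delta\,\dot y=G,\qquad \Delta\,\dot\eta=qw-\beta c_s^2.
\end{equation}
Moreover $\dot w=(1-w^2)\dot\eta-(1-q)(w-\beta)$. Inserting $\dot\eta=\beta-w\dot y$ gives
\begin{equation}\label{GD}
\dot G=b_1-b_2\dot y,\qquad \dot\Delta=b_3-b_4\dot y,
\end{equation}
with
\begin{align*}
b_1&=2(1-q)\beta^2-\beta(w+\beta)G, & b_2&=w(w+\beta)(1-\beta w),\\
b_3&=2w[(1-w^2)\beta-(1-q)(w-\beta)], & b_4&=2w^2(1-w^2)+\ud c_s^2/\ud y.
\end{align*}
The construction rests on the following consequence, valid for $\Delta\neq0$:
\begin{equation}\label{key}
\dot G=2(1-q)\beta^2-\big[\beta(w+\beta)+b_2/\Delta\big]G .
\end{equation}
At $G=0$ the right side is positive. Thus, on the way to the axis, $G$ can change sign only from negative to positive.

\subsection{\label{sec:outer}The outer solution}

The system \eqref{tau} is regular at $\tau=0$, so the initial data determine a unique local solution, with $\beta=a\tau+o(\tau)$. Its maximal continuation with $\Delta>0$ will be called the {\it outer solution}.

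As $\tau\to0$ one has $G\to0$, and the bracket in \eqref{key} is positive for small $\tau$. If $G$ were nonpositive at some small $\tau$, then by \eqref{key} it would become increasingly negative as $\tau$ decreased, contradicting $G\to0$. Hence $G>0$ for small $\tau$, and then throughout. In particular $\beta$ cannot vanish, and
\begin{equation}\label{outer}
w^2>\beta w>q,\qquad \dot y>0,\qquad \beta>q\ \text{ for }\xi<1.
\end{equation}

Suppose that the outer solution ends at $\xi_*>0$. The bounds $n\leqslant K\xi^{-2-a}$ and $\gamma\leqslant E\xi^{-a}$ keep the state in a compact set. The density converges because it is monotone. The velocity then converges because $K$ does and $\gamma(\xi+\beta)$ is strictly increasing in $\beta$. The solution can therefore end only at a state $P_*$ with $\Delta=0$. There $w<1$, and so $\xi_*<1$.

If instead the outer solution reaches the axis, then \eqref{KE} and \eqref{outer} show that $K$ has a limit $K_0>0$.

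\subsection{The accreting regime}

Let $c_\infty^2\leqslant q$. By \eqref{outer}, $\Delta>w(w-\beta)$, which is positive at any limiting state with $\xi>0$. The outer solution is therefore global. By \eqref{ode},
\[
\dot\eta=\frac{q(w-\beta)+\beta(q-c_s^2)}{\Delta}>0.
\]
Suppose that $\beta^2\leqslant q$ everywhere. Then $\Delta\leqslant(w+\beta)(w-\beta)+(q-c_s^2)$, and for $\xi<1$ this gives $\dot\eta\geqslant\min\{q/(w+\beta),\beta\}\geqslant q/2$. Since $\ell\to\infty$ at the axis, $\eta$ would be unbounded, a contradiction. So $\beta^2>q>c_s^2$ near the axis, whereas $\beta\to0$ at infinity.

The particle flux $\rho^{1+a}n\gamma\beta$ tends to $K_0t^{1+a}$ as $\rho\to0$. This is the power law \eqref{rate}, with $V$ defined by $K_0=n_0V^{2+a}$. Since $K\sim n_0\xi^{2+a}$ at infinity, \eqref{KE} gives
\begin{equation}\label{V}
\ln V=\lim_{X\to\infty}\Big[\ln X-\int_0^X\frac{\ud\xi}{\xi+\beta}\Big].
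\end{equation}

For the lower bound, $G>0$ means that $\beta$ exceeds the positive root $b(\xi)$ of $b^2+(1-q)\xi b=q$. This root has $b(0)=\sqrt q$ and $b(X)\sim a/X$. Using it as the integration variable,
\[
\int_0^X\frac{\ud\xi}{\xi+b}=\int_{b(X)}^{\sqrt q}\frac{(q+b^2)\,\ud b}{q\,b\,(1-b^2)}
=\ln\frac{\sqrt q\,X}{a}-\frac{1+q}{2q}\ln(1-q)+o(1)=\ln\frac{X}{V_-}+o(1).
\]
Hence $V>V_-$.

For the upper bound, follow the shell of gas that starts at $\rho_0$. On its worldline $t\,\ud\xi/\ud t=-(\xi+\beta)$, so $t^{2+a}K=n_0\rho_0^{2+a}$ is constant and the shell reaches the axis at the time $\rho_0/V$. On the same worldline $\ud\ell/\ud t=(1+a)w/\rho$, and
\[
\frac{\ud}{\ud t}\ln(\rho^a\gamma)=\frac{(1+a)\beta}{\rho}(w\dot\eta-q)=-\frac{(1+a)\beta}{\rho}\,c_s^2\dot y<0.
\]
Therefore $\beta^2<1-(\rho/\rho_0)^{2a}$, and $1/V>\int_0^1(1-r^{2a})^{-1/2}\ud r=1/V_+$. The first statement is proved.

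\subsection{\label{sec:crit}Critical points on the sonic surface}

For the rest of this section the gas is ideal and $\au<\alpha<2$, so that $\nu>0$. Consider any isentropic solution that reaches the axis with $\beta\geqslant0$. For $\xi<1$ one has $\xi+\beta\leqslant1+\xi\beta$ and $h\leqslant E\xi^{-a}$, and hence
\begin{equation}\label{Kzero}
K\leqslant\xi E\,n/h\leqslant\mathrm{const}\cdot\xi\,h^{\frac{2-\alpha}{\alpha-1}}\leqslant\mathrm{const}\cdot\xi^\nu\to0.
\end{equation}
This is incompatible with $K_0>0$. The outer solution must therefore end at a sonic state $P_*$, where $G\geqslant0$.

A state with $G=\Delta=0$ will be called {\it critical}. At such a state $q<w^2<1$, and
\[
b_1=\frac{2(1-q)q^2}{w^2},\quad b_2=(1-q)(w^2+q),\quad b_3=2(2q-q^2-w^2),\quad b_4\geqslant2w^2(1-w^2).
\]
Consequently
\begin{equation}\label{hurwitz}
b_2-b_3=(3-q)(w^2-q)>0,\qquad b_1b_4-b_2b_3\geqslant2(1-q)(w^2-q)(w^2-q^2)>0.
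\end{equation}

It will now be shown that {\it $P_*$ is not critical if $\alpha\leqslant47/25$ or $a\leqslant1/2$}. At a critical state put $\chi=(w^2-q)/(1-q)\in(0,1)$. Then
\[
b_2+b_3=(1-q)[4q-(1+q)\chi],\qquad 2\sqrt{b_1b_4}\geqslant4q(1-q)\sqrt{1-\chi}.
\]
Thus $b_2+b_3<2\sqrt{b_1b_4}$ whenever $(3q-1)/(1+q)<\sqrt{1-\chi}$. This condition holds for $q\leqslant1/3$, that is for $a\leqslant1/2$. For $q>1/3$ it reads
\[
1-w^2>(1-q)(3q-1)^2/(1+q)^2.
\]
The right side increases on $[1/3,2/3]$ to the value $3/25$, while $w^2=c_s^2<\alpha-1$. So the condition also holds for $\alpha\leqslant47/25$.

Suppose that $P_*$ is critical in either of these cases. On the outer solution $m=\dot y=G/\Delta$ is positive, and near $P_*$ equations \eqref{GD} give
\[
\Delta\,\dot m=b_1-(b_2+b_3)m+b_4m^2\geqslant\mathrm{const}>0.
\]
So $m$ increases. If $m$ is bounded, then so is $\dot\Delta$, the integral $\int\ud\ell/\Delta$ diverges, and $m$ is unbounded after all. If $m\to\infty$, l'H\^opital's rule gives the finite limit $G/\Delta\to b_2/b_4$. Both cases are contradictory.

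\subsection{The inner solution and the front}

Equations \eqref{ode} close in the variables $(\xi,\beta,h)$ and do not involve $S$. They are regular in the open region
\[
\mathcal U=\{0<\xi<1,\ 0<w<c_s\}.
\]
Follow the trajectory of a state of $\mathcal U$ toward the axis for as long as it stays in $\mathcal U$. Call the state {\it fast} if the trajectory contains a point with $G>0$, {\it slow} if it contains a point with $\beta<0$, and {\it trapped} otherwise.

The sets $G>0$ and $\beta<0$ are disjoint in $\mathcal U$. A trajectory cannot leave the first, by \eqref{key}. It cannot leave the second, because $\dot\eta=qw/\Delta<0$ at $\beta=0$. By continuous dependence on the data, the fast and the slow states form disjoint open sets. Hence every connected subset of $\mathcal U$ containing both kinds contains a trapped state.

\medskip
\noindent$\bullet$ {\it A trapped trajectory reaches the axis.} On it $\beta\geqslant0$ and $G\leqslant0$, so $\beta^2\leqslant q$ and $\dot y\geqslant0$. If it ended at some $\xi>0$, it would converge to a state with $\Delta=0$, by the argument of Sec.~\ref{sec:outer}. If $G<0$ at that state, then $\dot y\to+\infty$ and $\dot\Delta\to-\infty$, so the negative quantity $\Delta$ cannot tend to zero. If the state is critical, write \eqref{GD} as
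\[
\Delta\begin{pmatrix}\dot G\\ \dot\Delta\end{pmatrix}
=\begin{pmatrix}-b_2&b_1\\-b_4&b_3\end{pmatrix}\begin{pmatrix}G\\ \Delta\end{pmatrix}.
\]
By \eqref{hurwitz} the limiting matrix has negative trace and positive determinant. Lyapunov's equation then provides a positive definite quadratic form $L(G,\Delta)$ with $\Delta\dot L<0$ near the limiting state. Since $\Delta<0$, $L$ increases and cannot tend to zero. Both cases are excluded.

\medskip
\noindent$\bullet$ {\it A trapped trajectory has the asymptotics \eqref{core}.} By \eqref{Kzero}, $K\to0$, so the accretion rate vanishes. Since $E\to E_0>0$ and $\gamma$ is bounded, $h\xi^a$ lies between positive constants. Therefore $\ud K/\ud\xi=(2+a)\xi^{1+a}n\gamma$ is comparable to $\xi^\nu$, and $K$ to $\xi^{1+\nu}$. Equation \eqref{KE} gives $\xi+\beta=O(\xi)$. It follows that $\gamma\to1$, $h\sim E_0\xi^{-a}$ and $\ud K/\ud\xi\sim\mathrm{const}\cdot\xi^\nu$. Using \eqref{KE} once more, $1+\beta/\xi\to(2+a)/(1+\nu)$, which is \eqref{core}.

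\medskip
\noindent$\bullet$ {\it Matching by a shock.} For each $\xi_s\in(\xi_*,1)$ the outer state has $w>c_s$. By Sec.~\ref{sec:jump} it has a unique subsonic partner $\Sigma(\xi_s)\in\mathcal U$, of higher entropy. The curve $\Sigma$ is continuous and tends to $P_*$ as $\xi_s\to\xi_*$. For $\xi_s\geqslant\sqrt{\alpha-1}$ the partner has $w<c_s<\xi_s$, hence $\beta<0$, and it is slow. If $P_*$ is not critical, then $G>0$ on $\Sigma$ near $P_*$, and those states are fast. So $\Sigma$ contains a trapped state. Its trajectory, joined to the outer solution at $\xi_s$, is the required flow.

\medskip
\noindent$\bullet$ {\it The remaining case.} Let $P_*$ be critical. If $\Sigma$ contains a trapped state, the construction is complete. Otherwise all of $\Sigma$ is slow, by connectedness. Fast states also accumulate at $P_*$: one increases $\beta$ slightly, and then $h$ until $c_s>w$. Near $P_*$ the region $\mathcal U$ is the region above the graph of a continuous function $h(\xi,\beta)$, so the two kinds can be joined by arbitrarily short arcs in $\mathcal U$. Hence there are trapped states $P_k\to P_*$. Assign to them the entropy of the outer gas.

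For $\xi$ bounded away from zero their trajectories stay in a compact set of states, since $0\leqslant\beta\leqslant\sqrt q$ and $h(P_k)\leqslant h\leqslant E\xi^{-a}$. By \eqref{KE} and the Arzel\`a--Ascoli theorem, $K$ and $E$ converge locally uniformly along a subsequence. By \eqref{jH} and the last remark of Sec.~\ref{sec:jump}, $(\xi,K,E)$ determines the state, and by compactness it does so continuously. The limit is thus a continuous solution of \eqref{KE} on $(0,\xi_*]$. It starts at $P_*$ and has $\beta\geqslant0$, $G\leqslant0$ and $\Delta\leqslant0$.

If $\Delta<0$ at some point, the limit is a trapped trajectory from there on. So the zeros of $\Delta$ form an interval $[\xi',\xi_*]$. Suppose that $\xi'<\xi_*$. On this interval $H=h(1-c_s^2)^{-1/2}$ is a function of $h$ with positive derivative, and \eqref{jH} shows that the state is differentiable. Then \eqref{ode} gives $G\equiv0$, and \eqref{GD} gives $b_1b_4=b_2b_3$, contrary to \eqref{hurwitz}. Hence the limit is a smooth trapped trajectory for $\xi<\xi_*$, and it joins the outer solution continuously at $\xi_s=\xi_*$. This completes the proof of the second statement.

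\section{\label{sec:general}A limitation on accretion in general flows}

The absence of accretion for $\alpha>\au$ does not depend on stationarity or self-similarity. Consider ideal gas in the region $0<t<t_1$, $\rho_0<\rho<1$, where $0\leqslant\rho_0<1/2$. The flow may depend on all four coordinates and is periodic in $z$. Angle brackets denote averages over $\phi$ and $z$, and hats denote components in the static orthonormal frame. Let the flow be a locally bounded weak solution of $\nabla_\mu T^{\mu\nu}=0$ such that
\begin{equation}\label{hyp}
p\geqslant S_0n^\alpha,\qquad |hu_z|\leqslant\zeta_0,\qquad
\int_{\rho_0}^1\rho^{1+2a}\langle T^{\hat t\hat t}\rangle\,\ud\rho\leqslant\mathcal E\ \text{ for almost all }t,
\end{equation}
with constants $S_0>0$, $\zeta_0$ and $\mathcal E$. The first condition bounds the entropy from below and allows shock heating. The second holds for all planar flows. The third bounds the energy. No boundary condition is imposed at $\rho_0$.

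{\it If $\au<\alpha<2$, then for almost every $\rho\in(\rho_0,1/2)$}
\begin{equation}\label{bound}
\int_0^{t_1}\big\langle|\rho^{1+a}nu^{\hat\rho}|^\alpha\big\rangle\,\ud t\leqslant C\,(1+t_1)\,\rho^{(1+a)(\alpha-\au)},
\end{equation}
{\it where $C$ depends only on $\alpha,\upsilon,S_0,\zeta_0,\mathcal E$. In particular, a thin string $(\rho_0=0)$ accretes nothing.}

The radial component of the conservation law is
\[
\partial_t\langle\rho^{1+2a}T^{\hat t\hat\rho}\rangle+\partial_\rho\langle\rho^{1+2a}T^{\hat\rho\hat\rho}\rangle=\rho^{2a}\langle R\rangle,
\]
where $R=\frac12\rho\,T^{\mu\nu}\partial_\rho g_{\mu\nu}$. By \eqref{metric} and \eqref{eos},
\begin{align*}
R&=a(T^{\hat\rho\hat\rho}-T^{\hat t\hat t})+(1+\upsilon)T^{\hat\phi\hat\phi}-\upsilon T^{\hat z\hat z}\\
&=\nu p-an+(1-\upsilon^2)nh(u^{\hat\phi})^2-(a+\upsilon)nh(u^{\hat z})^2.
\end{align*}
Since $u^{\hat z}=\rho^\upsilon u_z$, one has $h(u^{\hat z})^2\leqslant\zeta_0^2$. As $\nu>0$ and $\alpha>1$, there is a constant $C_0$ with
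\[
R\geqslant\nu S_0n^\alpha-[a+(a+\upsilon)\zeta_0^2]\,n\geqslant-C_0.
\]
Also $nh\geqslant2p$, which implies $|T^{\hat t\hat\rho}|\leqslant T^{\hat t\hat t}$ and $0\leqslant T^{\hat\rho\hat\rho}\leqslant T^{\hat t\hat t}$.

Take a smooth cutoff $\psi(t)$ supported in $(0,t_1)$, with $0\leqslant\psi\leqslant1$ and $\int|\psi'|\,\ud t\leqslant2$. Put $M(\rho)=\int\psi\,\rho^{1+2a}\langle T^{\hat\rho\hat\rho}\rangle\,\ud t$. The conservation law gives
\[
M(\rho)\leqslant M(\rho')+2\mathcal E+C_0t_1\qquad(\rho<\rho'<1).
\]
The average of $M(\rho')$ over $1/2<\rho'<1$ is at most $2\mathcal Et_1$. Thus $M(\rho)\leqslant2\mathcal E(1+t_1)+C_0t_1$ for $\rho<1/2$, and $\psi$ may be increased to $1$. Finally, since $\alpha<2$,
\[
T^{\hat\rho\hat\rho}\geqslant p\,[1+(u^{\hat\rho})^2]\geqslant S_0|nu^{\hat\rho}|^\alpha .
\]
This yields \eqref{bound}, because $\alpha(1+a)-(1+2a)=(1+a)(\alpha-\au)$.

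The threshold is sharp. For $\alpha\leqslant\au$ the accreting solution of Sec.~\ref{sec:global} satisfies \eqref{hyp} with $\rho_0=0$. Indeed, its state is bounded for $\xi\geqslant1$, while $\rho^{1+2a}T^{\hat t\hat t}\leqslant t^{1+2a}EK/q$ for $\xi<1$.

The exponent is sharp as well. For $\alpha>\au$ and small $\rho_0$, take the steady radial flow with $S=S_0$ which is sonic at $\rho_0$ with density $\rho_0^{-(1+2a)/\alpha}$. Then $\epsilon\kappa$ is of order one and $\kappa^\alpha$ is of order $\rho_0^{(1+a)(\alpha-\au)}$. Since $\epsilon$ is large and $\kappa$ is small, $\mu(0)>\ln\kappa$, and by concavity the flow extends to $\rho=1$. On its supersonic branch $\beta$ exceeds the speed of the sonic state with $h\gamma=\epsilon\rho^{-a}\geqslant\epsilon$, and so is bounded away from zero. Hence $\rho^{1+2a}T^{\hat t\hat t}\leqslant\epsilon\kappa/\beta$ is bounded uniformly in $\rho_0$, and \eqref{hyp} holds with fixed constants.

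\section{Physical discussion}

\subsection{Comparison with spherical accretion}

In the Michel model the rate is selected by passage through a hyperbolic point. Section~\ref{sec:steady} shows that the string has no such point, even if the gas rotates or moves along the axis. The rate \eqref{rate} is selected by the initial data instead. No condition at the singular axis is needed for it, since $w>c_s$ everywhere and sound cannot cross the surfaces of constant $\xi$ outward.

Unlike the Bondi rate, \eqref{rate} depends only weakly on the temperature. Its bounds involve neither the temperature nor the equation of state, and $V_+$ is the value for dust. For the example $\au=3/2$ of \cite{BJK22} one has $a=1$, and every general gas with $c_\infty^2\leqslant1/2$ obeys
\[
\tfrac18\,n_0t^2<\kappa(t)<\tfrac{8}{\pi^3}\,n_0t^2 .
\]
Ideal gas with $\alpha=4/3$ is accreted exactly when $\upsilon\geqslant(\sqrt3-1)/2$. Gas with $\alpha=5/3$ is not accreted for any $\upsilon<1$.

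\subsection{Remarks concerning the turning points}

The two turning points found in \cite{BJK22} differ in nature. The outer one comes from the assumption of stationarity and is absent from the time-dependent solutions. The inner one reflects a real obstruction, which by \eqref{bound} survives rotation, shock dissipation and unsteady motion. In the self-similar flow the gas then collects in a core, which by \eqref{core} approaches the hydrostatic profile $h\propto\rho^{-a}$ near the axis.

Radiative cooling, viscosity and magnetic fields lie outside these results. Uniqueness of the solution with a front is not claimed, and stability has not been examined. Self-gravity is neglected throughout, so the solutions apply only to radii and times for which the line mass of the gas involved is small compared with that of the string.

\section{Summary}

Steady flows in the Levi-Civita spacetime were classified for arbitrary angular and axial momentum and a general equation of state, and none of the continuous ones is transonic. Uniform ideal gas released from rest was shown to have a global self-similar evolution for every $1<\alpha<2$. For $\alpha\leqslant\au$ this is a smooth transonic flow with accretion rate proportional to $t^{1+\upsilon+\upsilon^2}$. For $\alpha>\au$ it contains one expanding front, which is a shock at least for $\alpha\leqslant47/25$, and it carries no flux to the axis. Within the class of weak solutions satisfying \eqref{hyp}, a thin string can accrete ideal gas if and only if $\alpha\leqslant\au$.

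\end{document}
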